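\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\title{Minimal surfaces with helicoidal ends:\\ a short solution of the period problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\section{Introduction and preliminaries}\label{intro}

The singly periodic genus-one helicoid ${\cal H}_1$ was found by D.~Hoffman,
H.~Karcher and F.~Wei \cite{hkw}. It was later constructed again, together with
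its twisted relatives, by M.~Weber, D.~Hoffman and M.~Wolf \cite{whw} using flat
structures, and by D.~Hoffman and B.~White \cite{hw1} using variational methods.
L.~Ferrer and F.~Mart\'{\i}n \cite{fm} placed ${\cal H}_1$ in a different
family. Starting from the surfaces with planar ends of \cite{lm}, they obtained
a minimal disk with helicoidal ends in a wedge of any angle
$\pi\beta\in\,]0,\pi]$. Schwarz reflection extends these disks to complete
surfaces, and $\beta=1$ gives ${\cal H}_1$. The purpose of this paper is to give
a short proof of their existence theorem.

We begin with the boundary of the disks. Write $\R^3=\C\times\R$ and fix
$\beta\in\,]0,1]$. Given $\ts>0$, $\sh<\ts$ and $\sd\in\R$, put
$$q_1^+=\left(\tfrac{\ri\sd}{2},\,\ts-\tfrac{\sh}{2}\right),\qquad
q_2^+=\left(\tfrac{\ri\sd}{2},\,\tfrac{\sh}{2}\right),\qquad
q_1^-=-q_2^+,\qquad q_2^-=-q_1^+ .$$
Let $\Gamma^\pm$ consist of the vertical segment $[q_1^\pm,q_2^\pm]$ and the two
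horizontal half-lines that leave its endpoints in the direction
$\re^{\pm\ri\pi\beta/2}$. In \cite{fm} one finds a family of minimal disks with
boundaries $\Gamma^+\cup\Gamma^-$ of this kind, depending on two parameters
$(a,\rho)$. The period problem asks for $q_1^-=q_2^+$. We prove the following
result of \cite[Theorems 2 and 3]{fm}.

\begin{quote}\em
For every $\beta\in\,]0,1]$ there is $(a,\rho)\in\,]0,1[\,\times\,]0,\pi[$ with
$\sh=\sd=0$. The corresponding surface is a proper minimal immersion of a closed
disk minus two boundary points, symmetric about the $x_1$-axis. It maps the two
boundary components bijectively onto $\Gamma^+$ and $\Gamma^-$, and it embeds
the interior in $\{|\arg(x_1+\ri x_2)|<\pi\beta/2,\ |x_3|<\ts\}$.
\end{quote}

For $\beta<1$ the only proof we know is the original one. It rests on nine
claims about $\sh$ and $\sd$. These require monotonicity properties of an
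implicitly defined function, the period computations of \cite{lm}, and a case
analysis that ends in numerical estimates.

We use the same surfaces, but write them on a rectangle in terms of one series
$Z$ of hyperbolic tangents. The implicit function then becomes linear, and $\sh$
becomes a difference quotient of $Z$. In the limit $a=1$, which is the hard case
in \cite{fm}, the residue theorem gives $\sd$ in closed form when $\sh=0$. Four
elementary sign conditions and a winding number complete the existence proof.
Embeddedness is proved directly for every disk with $\sd=0$. Thus we do not
need, and do not reprove, the deformation to the examples of \cite{lm} or the
classification in the first half of \cite[Theorem 1]{fm}.

Several ingredients come from earlier work. Up to a translation and an affine
term, $Z$ is a classical expansion of the Weierstrass zeta function. A linear
relation between the ends and the points with vertical normal also appears in
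\cite{whw}. The winding number argument is a form of the Poincar\'e--Miranda
theorem. For embeddedness we apply Rad\'o's argument (see \cite{hmw}) to
foliations by half-helicoids. Hoffman and White \cite[Sect.~2]{hw2} used one
such foliation, including its behavior on the axis, to study surfaces already
known to be embedded. Here we use all pitches at once.

We shall need two classical facts.
\begin{enumerate}[(i)]
\item {\em Phragm\'en--Lindel\"of principle} \cite[Chap.~2]{pw}. Let a function
be harmonic in a rectangle, and continuous up to the boundary with nonnegative
boundary values, except at finitely many points $E$ of the open sides. If its
negative part is $o(|u-E|^{-1})$ at each $E$, then the function is nonnegative.
\item {\em Tangent minimal surfaces} \cite[\S 437]{n}. Suppose two minimal
surfaces are tangent at a point and do not coincide near it. Write them as graphs
over the tangent plane, with complex coordinate $\xi$ centered at the point. Then
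their difference is $\RE(A\xi^n)+O(|\xi|^{n+1})$, with $A\neq0$ and $n\geq2$.
\end{enumerate}

Sect.~\ref{data} sets up the Weierstrass data. In Sect.~\ref{examples} we solve
the period problem and prove embeddedness. The four sign conditions are verified
in Sect.~\ref{appendix}.

\section{The Weierstrass representation on a rectangle}\label{data}

\subsection{The complex structure of $M$}

Our parameters are $\alpha>0$ and $\ep>0$. We set
$$L=2(\alpha+\ep),\qquad \omega=L-\tfrac{\ri\pi}{2},\qquad
R=\{u=x+\ri y \mid 0\le x\le L,\ -\tfrac{\pi}{2}\le y\le0\}.$$
The half-turn of $R$ about its center is $S(u)=\omega-u$. We mark the boundary
points
$$v=\tfrac L2-\beta\alpha,\qquad E_1=\tfrac L2+\alpha=L-\ep,\qquad E_2=S(E_1),$$
and define $M=R-\{E_1,E_2\}$. Note that $0<v<E_1<L$. We denote by $\gamma$ the
segment from $-L-\ri\pi/4$ to $L-\ri\pi/4$. Its right half is the horizontal
midline of $R$.

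Let $\Lambda$ be the lattice generated by $\omega$ and $\ri\pi$, and consider
$$Z(u)=\lim_{N\to\infty}\sum_{n=-N}^{N}\tanh(u+n\omega).$$
Once the terms $n$ and $-n$ are paired, the series converges exponentially fast,
locally uniformly in $u$ and $L$. So $Z$ is an odd meromorphic function. Its
poles are the points of $L+\Lambda$, all simple with residue $1$, and
$$Z(\bar u)=\overline{Z(u)},\quad Z(u+\ri\pi)=Z(u),\quad Z(u+\omega)=Z(u)+2,
\quad Z(u+2L)=Z(u)+4 .$$
Consequently, for $0<s<L$,
$$K_s(u)=Z(u+s)-Z(u-s)$$
is an even elliptic function of order two for $\Lambda$. In particular
$K_s\circ S=K_s$, and $K_s$ takes the value $K_s(u_0)$ only on $\pm u_0+\Lambda$.
Its poles in $R$ are $L-s$ and $S(L-s)$, with residues $1$ and $-1$.

\begin{lemma}\label{K}
For $0<s<L$ the following hold:
\begin{enumerate}[a)]
\item $K_s$ is real on $\partial R$ and takes no real value in the interior of $R$;
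\item $\int_0^{-\ri\pi/2}K_s\,du=\int_L^{\omega}K_s\,du=-\ri\pi$;
\item $\int_\gamma K_s\,du=2\RE\int_{\gamma\cap R}K_s\,du=8s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflection in any side of $R$ is $u\mapsto\pm\bar u$ modulo $\Lambda$, so it
conjugates $K_s$. Hence $K_s$ is real on $\partial R$. Along the boundary arc
from $L-s$ through $L$ and $\omega$ to $S(L-s)$, it runs from $+\infty$ to
$-\infty$. Each real value is therefore taken at some $u_0\in\partial R$, and
$\pm u_0+\Lambda$ misses the interior of $R$. This proves a).

The integral of $\tanh$ down a vertical segment of length $\pi$ is $-\ri\pi$ in
the right half-plane and $\ri\pi$ in the left one. Integrating term by term, we
get $\int_{\ri\pi/2}^{-\ri\pi/2}K_s\,du=-2\pi\ri$. Now b) follows because $K_s$
is even and $S$-invariant.

Finally, $Z(u+2L)=Z(u)+4$ gives $\frac{d}{ds}\int_\gamma K_s\,du=8$. Together
with $K_0=0$ and $K_s(-\bar u)=\overline{K_s(u)}$, this yields c).
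\end{proof}

\subsection{The height differential}

We define
\begin{equation}\label{phi}
P=\frac{K_\ep}{2\ep},\qquad H=P(v),\qquad \Phi_3=-\ri\,(P-H)\,du .
\end{equation}
In $R$, the function $P-H$ has simple poles at $E_1$ and $E_2$, simple zeros at
$v$ and $S(v)$, and no other zeros or poles. Its residue at $E_1$ is positive.
So $P-H$ is negative on $]v,E_1[$ and on $S(]v,E_1[)$, and positive on the two
remaining open arcs of $\partial R$.

\subsection{The Gauss map}

We define
\begin{equation}\label{g}
g=\re^G,\qquad
G(u)=\int_{\omega/2}^u\bigl(\beta\,(K_\ep-2)+(K_{L-v}-2)\bigr)\,du .
\end{equation}
Then $G\circ S=-G$. On $M$, the function $g$ has a simple zero at $v$, a simple
pole at $S(v)$, and no other zeros or poles.

\begin{lemma}\label{gauss}
We have $|g|=1$ on the vertical sides of $R$. On $[0,v[$, $]v,E_1[$ and
$]E_1,L]$, the function $\IM G$ equals $-\frac\pi2(1+\beta)$,
$\frac\pi2(1-\beta)$ and $\frac\pi2(1+\beta)$, respectively.
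\end{lemma}

\begin{proof}
Since $G'$ is real on $\partial R$, the function $\RE G$ is constant on each
vertical side. The two constants are opposite, and by Lemma \ref{K}\,c) they
differ by
$$4\beta\ep+4(L-v)-2(1+\beta)L=0 .$$
So both vanish. Likewise, $\IM G$ is constant on each of the three intervals. From
left to right it jumps by $\pi$ times the residue of $G'$, that is, by $\pi$ at
$v$ and by $\pi\beta$ at $E_1$. Lemma \ref{K}\,b) gives
$G(L)=G(\omega)=-G(0)$, and this determines the three constants.
\end{proof}

\subsection{The parameters of Ferrer and Mart\'{\i}n}\label{dictionary}

This paragraph serves only to identify (\ref{phi}) and (\ref{g}) with the data of
\cite[Sect.~2]{fm}. Those data are defined on the torus
$w^2=z^4+1-2z^2\cos\rho$. The disk is the right half of the $z$-plane, slit along
the unit circle from $\pm\ri$ to $\re^{\pm\ri\rho/2}$, with $w(1)>0$. Four
reflected copies of it make up the torus. Put
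$$J_\rho(s)=\int_0^s\frac{d\tau}{\sqrt{\tau^4+1+2\tau^2\cos\rho}},$$
and define $b$ by $J_\rho(b)=\beta J_\rho(a)$. The data are characterized by the
following conditions, with zeros and poles extended to the torus by reflection.
\begin{itemize}
\item $\Phi_3$ has simple poles at $\ri a,-\ri/a$ and simple zeros at
$-\ri b,\ri/b$. At $z=0$ it is a positive multiple of $dz$.
\item $dg/g$ has simple poles at $\ri a,-\ri/a,-\ri b,\ri/b$, with residues
$\beta,-\beta,1,-1$. Its period on the cycle formed by the two banks of a slit
and their reflections is zero, and $g(1)=1$.
\end{itemize}

Let $\kappa=\pi/(4J_{\pi-\rho}(1))$, $L=2\kappa J_\rho(1)$ and
$\alpha=\kappa J_\rho(a)$. As $\rho$ runs through $]0,\pi[$, $L$ increases from
$0$ to $\infty$. For fixed $\rho$, as $a$ runs through $]0,1[$, $\alpha$
increases from $0$ to $L/2$. So $(a,\rho)\mapsto(\alpha,\ep)$ is a bijection of
$]0,1[\,\times\,]0,\pi[$ onto $]0,\infty[^2$.

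The form $dz/w$ is imaginary along the imaginary axis and real along the slits.
Hence $u=\omega/2-\ri\kappa\int_1^z dz/w$ maps the disk onto $R$. It sends
$\ri\tau$ to $L/2+\kappa J_\rho(\tau)$ for $|\tau|\le1$, and it turns
$z\mapsto1/z$ into $S$. Thus $\ri a$ goes to $E_1$ and $-\ri b$ goes to $v$. The
two height differentials now have the same divisor. Their ratio is a positive
constant, because $P(L/2)<H$. The two forms $dg/g$ have the same poles and
residues and, by Lemma \ref{K}\,b), the same period on a vertical cycle. So they
are equal, and the two surfaces agree up to scale.

\section{The complete examples}\label{examples}

Consider the map
$$X=\RE\int_{\omega/2}^u
\left(\tfrac12(g^{-1}-g),\ \tfrac\ri2(g^{-1}+g),\ 1\right)\Phi_3 .$$
We write $X=(p,X_3)$ with $p=X_1+\ri X_2$, so that
$dp=\frac12\bigl(\overline{g^{-1}\Phi_3}-g\Phi_3\bigr)$.

\begin{theorem}\label{boundary}
For all $\alpha,\ep>0$, the map $X:M\to\R^3$ is a proper minimal immersion with
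$X\circ S=(\bar p,-X_3)$. After a translation along the $x_1$-axis, it maps the
two components of $\partial M$ bijectively onto $\Gamma^+$ and $\Gamma^-$, where
$\ts=\frac{\pi}{2\ep}$, $\sh=\frac{\pi}{2}H$ and
\begin{equation}\label{d}
\sd=\RE\int_{-\ri\pi/4}^{\omega/2}(g+g^{-1})(P-H)\,du
=\frac12\int_\gamma g\,(P-H)\,du .
\end{equation}
In the last integral $g$ is continued analytically along $\gamma$.
\end{theorem}

\begin{proof}
The zeros of $\Phi_3$ match the zero and the pole of $g$, so $X$ is a conformal
minimal immersion. The symmetry follows from $g\circ S=1/g$ and
$S^*\Phi_3=-\Phi_3$.

Near $E_1$ put $\zeta=\ri(u-E_1)$, so that $|\arg\zeta|\le\pi/2$. We have
$\Phi_3=-\frac{\ri}{2\ep}(1+O(\zeta))\,d\zeta/\zeta$. By Lemma \ref{gauss}, $g$
is a positive multiple of $\ri\zeta^\beta(1+O(\zeta))$. Integrating, we find
$C>0$ with
\begin{equation}\label{end}
p=C\,\bar\zeta^{-\beta}(1+o(1)),\qquad
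X_3=\frac{\arg\zeta}{2\ep}+{\rm const}+o(1).
\end{equation}
Together with the symmetry, this shows that $X$ is proper.

On the upper side of $R$ we have $dX_3=0$ and
$$dp=\ri\,\re^{\ri\IM G}\cosh(\RE G)\,(P-H)\,dx .$$
This is a positive multiple of $\re^{-\ri\pi\beta/2}dx$ on $[0,E_1[$ and of
$-\re^{\ri\pi\beta/2}dx$ on $]E_1,L]$. So these intervals are mapped bijectively
onto half-lines with the required directions. By (\ref{end}),
$X_3(L)-X_3(0)=\ts$. The lower side is handled by $S$. On the vertical sides,
$|g|=1$ gives $dp=0$, while $dX_3=(P-H)\,dy$ with $P-H>0$. By Lemma \ref{K}\,b),
these sides are mapped onto vertical segments of length $\ts-\frac\pi2H$. We thus
obtain $\Gamma^\pm$, with $0,L,\omega,-\ri\pi/2$ going to
$q_1^-,q_1^+,q_2^+,q_2^-$.

Finally, $\sd$ is the increment of $X_2$ along the midline:
$$\sd=\tfrac12\RE\int_{\gamma\cap R}(g+g^{-1})(P-H)\,du .$$
By the symmetry $S$, the two halves of the midline contribute equally, and so do
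the two summands $g$ and $g^{-1}$. The first fact gives the first formula in
(\ref{d}). The second fact gives the other, since
$g(-\bar u)=1/\overline{g(u)}$ on $\gamma$ by reflection in the left side.
\end{proof}

\begin{theorem}\label{period}
For every $\beta\in\,]0,1]$ there are $\alpha\in\,]\frac18,\frac1\beta[$ and
$\ep>0$ such that $\sh=\sd=0$.
\end{theorem}

\begin{proof}
We first extend $H$ and $\sd$ to $\ep=0$. We have
\begin{equation}\label{mean}
P(u)=\frac12\int_{-1}^1Z'(u+\ep\tau)\,d\tau
\end{equation}
whenever $[u-\ep,u+\ep]$ contains no pole of $Z$. This is the case on the line
$y=-\pi/4$. It is also the case at $u=v$, because
$$[v-\ep,v+\ep]=[(1-\beta)\alpha,\ L-(1+\beta)\alpha]\subset[0,L[\,.$$
So (\ref{g}), (\ref{d}) and (\ref{mean}) define $H$ and $\sd$ as continuous real
functions of $\alpha>0$ and $\ep\geq0$. For $\ep=0$ we have $P=Z'$ and
$K_\ep=0$. The following assertions are proved in Sect.~\ref{appendix}.

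\begin{description}
\item[\normalfont\sc Claim H.1] If $\alpha=1/8$, then $H<0$ for all $\ep\geq0$.
\item[\normalfont\sc Claim H.2] If $\alpha=1/\beta$, then $H>0$ for all $\ep\geq0$.
\item[\normalfont\sc Claim D.1] If $\ep=0$ and $H=0$, then $\sd>0$.
\item[\normalfont\sc Claim D.2] There is $\ep_1>0$ such that $\sd<0$ whenever
$\ep=\ep_1$, $\alpha\in[1/8,1/\beta]$ and $H=0$.
\end{description}

Suppose that $H+\ri\sd$ has no zero in $[1/8,1/\beta]\times[0,\ep_1]$. Then it has
a continuous argument there. By H.1 we may take this argument in
$]\frac\pi2,\frac{3\pi}2[$ on the side $\alpha=1/8$. Follow it to the side
$\alpha=1/\beta$, where $H>0$ by H.2. Along $\ep=0$ it avoids
$-\frac\pi2+2\pi\Z$ by D.1, so it arrives in $]-\frac\pi2,\frac\pi2[$. Along
$\ep=\ep_1$ it avoids $\frac\pi2+2\pi\Z$ by D.2, so it arrives in
$]\frac{3\pi}2,\frac{5\pi}2[$. It cannot pass from one of these intervals to the
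other while $H>0$, and we have a contradiction. Hence $H+\ri\sd$ has a zero, and
by the four claims this zero is not on the boundary.
\end{proof}

\begin{theorem}\label{embedded}
If $\alpha,\ep>0$ and $\sd=0$, then $X$ embeds the interior of $M$ in
$$W=\{x_1+\ri x_2\neq0,\ |\arg(x_1+\ri x_2)|<\tfrac{\pi\beta}2,\
|x_3|<\ts-\tfrac\sh2\}.$$
\end{theorem}

\begin{proof}
The harmonic functions $\pm\IM(\re^{\pm\ri\pi\beta/2}p)$ are nonnegative on
$\partial M$. By (\ref{end}) they are not identically zero, and their negative
parts are $o(|u-E_j|^{-\beta})$ at the ends. By (i) and the strong maximum
principle they are positive in the interior. The same applies to the bounded
functions $\ts-\frac\sh2\pm X_3$. So the interior is mapped into $W$. Since $X$
is proper and $X(\partial M)\subset\partial W$, only injectivity remains to be
shown.

In the interior, $\partial_xX_3=\IM P$ does not vanish, by Lemma \ref{K}\,a). It
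is positive because $X_3(L)>X_3(0)$. Hence the interior level set $\{X_3=c\}$ is
a graph over the set of those $y$ with $X_3(\ri y)<c<X_3(L+\ri y)$. This set is
an interval, as $X_3$ is monotone on both vertical sides. So the level curves of
$X_3$ are connected, and it is enough to show that $\theta=\arg p$ has nonzero
derivative along them. Equivalently, we must show that
\begin{center}
for each $k\in\R$, the function $f=\theta-kX_3$ has no interior critical point.
\end{center}

Let $\widehat M$ be the closed disk obtained from $R$ by replacing each end with
its arc of directions $|\arg\zeta|\le\pi/2$. We count these arcs as parts of the
horizontal sides. The function $f$ extends continuously to $\widehat M$. On the
vertical sides this holds because $p=0$ and $\partial_xp\neq0$ there. On the two
arcs it follows from (\ref{end}). Along the upper side, from left to right, $f$
is first constant, then affine in $\arg\zeta$, and then constant again. Since
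$f\circ S=-f$, we see that {\em $f$ is monotone on both horizontal sides, in the
same direction}. Moreover $f$ is not constant, because $f(0)=f(-\ri\pi/2)$ forces
$k=0$, and then $f(0)\neq f(L)$.

Take $u_0\in\widehat M$ off the horizontal sides, and put $c=f(u_0)$. The
function $\IM(\re^{-\ri(kx_3+c)}(x_1+\ri x_2))$ has nonzero gradient on $\R^3$,
and its zero set is a helicoid, or a plane if $k=0$. Its composition with $X$ is
the real analytic function
$$U=|p|\sin(f-c)\not\equiv0 .$$
Suppose that $u_0$ is either an interior critical point of $f$ or a point of a
vertical side. In both cases $U=o(|u-u_0|)$, so the two minimal surfaces are
tangent at $X(u_0)$. As $X$ is conformal and extends across the vertical sides,
(ii) gives
\begin{equation}\label{saddle}
U=\RE\bigl(A(u-u_0)^n\bigr)+O(|u-u_0|^{n+1}),\qquad A\neq0,\quad n\geq2 .
\end{equation}
Such a function takes both signs in every half-disk centered at $u_0$. Therefore
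{\em all local extrema of $f$ lie on the horizontal sides}.

Now assume that $u_0$ is an interior critical point. By (\ref{saddle}) there are
four short segments issuing from $u_0$ on which, in cyclic order, $f-c$ has the
signs $+,-,+,-$. On each component of $\{f\neq c\}\subset\widehat M$ the function
$|f-c|$ attains a maximum, so each component meets a horizontal side. Say that
$f$ is nondecreasing from left to right on these sides; otherwise exchange left
and right. Then the two positive segments can be prolonged within $\{f>c\}$ to
right vertices of $R$, and the two negative ones within $\{f<c\}$ to left
vertices. Regard $\widehat M$ as a disk in the plane. If necessary, join the two
right vertices, and also the two left vertices, by disjoint arcs outside it. We
obtain two closed plane curves that cross once at $u_0$ and have no other common
point. This is impossible.
\end{proof}

Theorems \ref{boundary}--\ref{embedded} and paragraph \ref{dictionary} prove the
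result stated in Sect.~\ref{intro}. For $\beta<1$ the set $W$ is the interior of
the convex hull of $\Gamma^+\cup\Gamma^-$, and for $\beta=1$ it is a half-slab.
So the disks have all the properties called A.1--A.5 in \cite{fm}. Repeated
reflection in their boundary lines produces the complete examples of that paper.

\begin{remark}[Uniqueness for $\beta=1$]
We also recover the uniqueness of the solution in \cite[Remark 3]{fm}. For
$\beta=1$ we have $v=\ep$, and $g$ is meromorphic on $\C$. It has period $\ri\pi$
by Lemma \ref{K}\,b). It has period $\omega$ because $g(u)g(-u)=g(0)^2=1$ and
$g\circ S=1/g$. Comparing divisors, we see that $g\,(P-H)$ is a nonzero multiple
of $Z'(u-\ep)-Z'(0)$. By (\ref{d}), $\sd=0$ means $Z'(0)=2/L$. Now
$$Z'(0)=1-2\sum_{n=1,3,5,\dots}\bigl(\csch^2(nL)-\sech^2(nL+L)\bigr)$$
is less than $1$, and each term of the sum decreases for $L\geq2$. So $L>2$ and
$L$ is unique. Next, $Z'$ is an even elliptic function of order two that tends to
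$-\infty$ at $L$, so it is strictly decreasing on $[0,L[$. Hence
$H=Z(2\ep)/(2\ep)$ vanishes for at most one $\ep$.
\end{remark}

\section{Appendix: Proofs of the claims}\label{appendix}

The first three claims use the following bounds.

\begin{lemma}\label{bounds}
For $0\le x<L$ we have:
\begin{enumerate}[a)]
\item $Z'(x)<\sech^2x$;
\item $Z'(x)<2\sech^2x-\csch^2(L-x)$;
\item $Z'(x)>\sech^2x-(1+\re^{-4x})\csch^2(L-x)$, provided that $L\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating the series gives $Z'(x)=\sech^2x+T(L-x)+T(L+x)$, where
$$T(r)=-\csch^2r+\sech^2(r+L)-\csch^2(r+2L)+\sech^2(r+3L)-\cdots .$$
Grouping the terms in consecutive pairs shows that $T(r)<0$ for $r>0$, which is
a). It also shows that $T(L-x)<-\csch^2(L-x)+\sech^2(2L-x)$, and b) follows since
$2L-x>x$. If $L\geq1$, then $\sinh(s+L)>\cosh s$ for all $s\geq0$. Pairing the
terms after the first then gives $T(r)>-\csch^2r$. This implies c), because
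$\sinh(L+x)\geq\re^{2x}\sinh(L-x)$.
\end{proof}

\noindent{\sc Proof of Claim H.1.}
Put $\delta=L-v-\ep=(1+\beta)\alpha\le1/4$. We integrate Lemma \ref{bounds}\,b)
over $[v-\ep,v+\ep]$ and use $\sinh(\delta+2\ep)\le\re^\delta\cosh2\ep$:
$$2\ep H\le2\tanh2\ep-\frac{\sinh2\ep}{\sinh\delta\,\sinh(\delta+2\ep)}
\le2\tanh2\ep\,\left(1-\frac1{\re^{2\delta}-1}\right).$$
The last factor is negative, as $\re^{2\delta}\le\sqrt{\re}<2$. This settles
$\ep>0$. Dividing by $\ep$ and letting $\ep\to0$ settles $\ep=0$.

\medskip
\noindent{\sc Proof of Claim H.2.}
Here $L\geq2$ and $L-v=v+2$. We insert Lemma \ref{bounds}\,c) in (\ref{mean}) and
replace $\tau$ by $-\tau$ in the second term:
$$H\geq\frac12\int_{-1}^1
\bigl(\sech^2(v+\ep\tau)-2\csch^2(v+\ep\tau+2)\bigr)\,d\tau .$$
The integrand is positive, since $\sinh(x+2)>2\cosh x$ for $x\geq0$.

\medskip
\noindent{\sc Proof of Claim D.1.}
In this case
$$v=(1-\beta)\tfrac L2,\qquad Z'(v)=0,\qquad G'=K_{L-v}-2-2\beta,\qquad
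2\,\sd=\int_\gamma gZ'\,du .$$
If $\beta=1$, then $K_{L-v}=K_L\equiv4$. So $g\equiv1$ and $\sd=2$.

Let $\beta<1$. The residues of $G'$ are $\pm1$, and $\int_\gamma G'du=0$ by Lemma
\ref{K}\,c). So $g$ is meromorphic on $\C$ and has period $2L$. Put
$\lambda=\re^{\ri\pi(1-\beta)/2}$. Letting $\ep\to0$ in Lemma \ref{gauss}, with
$L$ fixed, we see that $g/\lambda>0$ on $]v,L[$ and that $|g|=1$ on the open
right side of $R$. Hence $g(L)=\lambda$ and
$g(\bar u)=\lambda^2\,\overline{g(u)}$. The integral of $gZ'$ over a period is
therefore $2\,\sd$ on the line $y=-\pi/4$, and $2\lambda^2\sd$ on the line
$y=\pi/4$.

Between these lines, modulo $2L$, the only pole of $g$ is the simple pole $-v$.
It is cancelled by the zero of $Z'$ there. Thus $gZ'$ has a single pole, at $L$,
where $Z'=-(u-L)^{-2}+O(1)$. The residue theorem gives
$$2\,(1-\lambda^2)\,\sd=-2\pi\ri\,g'(L)=-2\pi\ri\,\lambda\,G'(L).$$
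Since $1-\lambda^2=-2\ri\lambda\cos\frac{\pi\beta}2$ and
$K_{L-v}(L)=Z(2L-v)-Z(v)=4-2Z(v)$, we arrive at
\begin{equation}\label{closed}
\sd=\frac{\pi}{\cos\frac{\pi\beta}{2}}\,\bigl(1-\beta-Z(v)\bigr)
=\frac{\pi}{\cos\frac{\pi\beta}{2}}\left(\frac{2v}{L}-Z(v)\right).
\end{equation}

Lemma \ref{bounds}\,a) gives $Z(v)<\tanh v$. So if $\sd\le0$, then (\ref{closed})
yields $L>2v\coth v>2$. Put $r=\re^{-2v}$. As $1-r\le2v$, we get
$$L>2v\coth v=2v+\frac{4vr}{1-r}\geq2v+2r ,$$
and so
$$\frac{\sinh(L-v)}{\cosh v}\geq\frac{\sinh(v+2r)}{\cosh v}\geq\tanh v+2r
=1+\frac{2r^2}{1+r}\geq1+r^2 .$$
Lemma \ref{bounds}\,c) now gives $Z'(v)\cosh^2v>1-(1+r^2)^{-1}>0$, contrary to
$Z'(v)=0$. Hence $\sd>0$.

\medskip
\noindent{\sc Proof of Claim D.2.}
We let $\ep\to\infty$, so that $L\to\infty$. All estimates below are uniform in
$\alpha\in[1/8,1/\beta]$. Let $u=x+\ri y$ run along the polygonal path from $0$
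through $-\ri\pi/4$ to $\omega/2$. Let $s$ be $\ep$ or $L-v$; in both cases
$s=L/2+O(1)$. The points $\xi=u\pm s+n\omega$ satisfy
$$\RE\xi=x+(n\pm\tfrac12)L+O(1),$$
and for large $L$ they are at distance at least $\pi/4$ from the poles of
$\tanh$. At such points both estimates
$$\tanh\xi=1+O(\re^{-2\RE\xi}),\qquad \tanh\xi=-1+O(\re^{2\RE\xi})$$
hold. We use the first when $n\pm\frac12>0$ and the second otherwise. The error
is $O(\re^{2x-|2n\pm1|L})$ in each case. Summing over $n$, we get
$Z(u\pm s)=\pm1+O(\re^{2x-L})$, and so
$$K_s(u)=2+O(\re^{2x-L}).$$
Integration along the path gives $G(u)=G(0)+O(\re^{2x-L})$. The error is bounded,
since $x\le L/2$, and $G(0)=-\frac{\ri\pi}2(1+\beta)$ by Lemma \ref{gauss}.
Therefore
$$g+g^{-1}=-2\sin\tfrac{\pi\beta}2+O(\re^{2x-L}).$$
If $H=0$, the first formula in (\ref{d}) becomes
$$2\ep\,\sd=\int_0^{L/2}\Bigl(-4\sin\tfrac{\pi\beta}2+O(\re^{2x-L})\Bigr)dx
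=-2L\sin\tfrac{\pi\beta}2+O(1),$$
which is negative for large $\ep$. \hfill$\Box$

\end{document}
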